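# Does heat content determine shape? Convex counterexamples in dimension at least four, and generic uniqueness in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge4$ we construct non-congruent, strictly convex, real-analytic domains with the same Dirichlet heat content for all time. We also construct continuous families, and non-homeomorphic pairs, of analytic domains with the same heat content. The equalities hold for all initial temperatures and specific heats that depend only on the distance to the boundary, including singular ones. The same method disproves the Chamberland–Siegel conjecture on stationary hot spots for $n\ge4$. In the opposite direction, heat content determines a generic analytic convex planar domain within an open dense class of such domains, with no symmetry assumption.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, that is, a bounded connected open set. Let $\Delta_\Omega$ be its Dirichlet Laplacian, with eigenvalues $-\lambda_j$ and orthonormal eigenfunctions $\phi_j$. The *heat content* is
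$$Q_\Omega(t)=\langle e^{t\Delta_\Omega}1,1\rangle=\sum_j e^{-t\lambda_j}\Big(\int_\Omega\phi_j\Big)^2 .$$
Two domains are *isoheat* if their heat contents agree for all $t>0$.

The expansion of $Q_\Omega$ at $t=0$ gives the volume, the boundary area and a sequence of curvature integrals. Van den Berg, Gilkey and Seeley [1] extended this expansion to initial temperatures that behave like $\delta_\Omega^{-\alpha}$, where $\delta_\Omega$ is the distance to the boundary. They treated Dirichlet and Robin conditions. Behind such computations lies the analogue of Kac's question: does heat content determine the domain?

**Previous results.**

- Balls are determined, by the isoperimetric inequality. Heat content determines triangles among triangles (Meyerson and McDonald [4]). It determines parallelograms and acute trapezia within their own classes; see Endo, Gittins and Walker [5] for references and recent related results. All these classes are finite-dimensional.
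- Gilkey [2] constructed non-isometric isoheat manifolds from coverings and warped products. Van den Berg, Dryden and Kappeler [3] gave a planar pair in which one set is disconnected and has mixed boundary conditions. I know of no earlier pair of non-congruent isoheat Euclidean domains, of any regularity or dimension.
- The Dirichlet *spectrum* determines a generic analytic plane domain within a class having a mirror symmetry (Zelditch [6]) or a central symmetry (Hezari and Zelditch [7]). To my knowledge the case without symmetry is open.

### Non-uniqueness

Call two domains *strongly isoheat* if
$$\langle e^{t\Delta_\Omega}f_1(\delta_\Omega),\,f_2(\delta_\Omega)\rangle \tag{1}$$
has the same value for both, for all $t>0$ and all bounded Borel functions $f_1,f_2$. By monotone and dominated convergence, equality extends to all data for which the heat kernel integral converges absolutely. This includes the temperatures $\delta_\Omega^{-\alpha}$, $\operatorname{Re}\alpha<2$, of [1].

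**Theorem 1.** *Let $n\ge4$.*

*(a) There are two non-congruent, strongly isoheat convex domains in $\mathbb R^n$ whose boundaries are real-analytic and have positive principal curvatures. They can be taken arbitrarily close to a ball.*

*(b) There is a continuous $(n-3)$-parameter family of pairwise non-congruent, strongly isoheat domains with analytic boundary. There is also a strongly isoheat one-parameter family along which the boundary curvature is unbounded.*

*(c) For every $N\ge1$ there are two strongly isoheat domains with analytic boundary whose Betti numbers $b_{n-1}$ differ by $N$.*

The simplest example, which is not smooth, lies in $\mathbb R^3\times\mathbb R$. The cylinder $\{|y|<1,\ |z|<1\}$ and the double cone $\{|y|+|z|<\sqrt2\}$ are strongly isoheat.

**Theorem 2.** *For $n\ge6$ there is a pair as in Theorem 1(a) for which (1) also agrees under every Robin condition with a constant real coefficient.*

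In a convex domain, $e^{t\Delta_\Omega}1$ has a unique maximum point, the *hot spot*. Correcting a conjecture of Klamkin [8], Chamberland and Siegel [9] conjectured that if the hot spot stays at $0$ for all $t$, then $\Omega$ is invariant under an *essential* subgroup of $O(n)$. This means a subgroup with no nonzero fixed vector. See [10] for positive results on polygons.

**Theorem 3.** *For $n\ge4$ there is a strictly convex analytic domain in $\mathbb R^n$ whose hot spot stays at $0$, and all of whose isometries fix a common line pointwise. Thus the Chamberland–Siegel conjecture is false for $n\ge4$.*

### Uniqueness in the plane

An *oval* is a bounded convex planar domain with smooth boundary of positive curvature. Let $w$ be its minimal width. A *normal trajectory* is a billiard trajectory with finitely many segments that starts and ends perpendicular to the boundary. A direction of minimal width gives a normal trajectory consisting of one chord of length $w$.

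Let $\mathcal O$ be the class of ovals satisfying the following two conditions.

- **(O1)** There is a chord such that every normal trajectory of length $w,2w,3w,4w$ or $5w$ runs back and forth along it.

Let $\kappa_0,\kappa_1$ be the curvatures at the ends of this chord, and $\kappa_0',\kappa_1'$ their arclength derivatives. Put $g_\sigma=1-w\kappa_\sigma$ and $q=g_0g_1$.

- **(O2)** $q\ne\cos^2(\pi p/m)$ for all integers $p$ and $1\le m\le5$.

Let $\mathcal G$ consist of the analytic ovals in $\mathcal O$ for which
$$q\text{ is transcendental},\qquad g_0\neq g_1,\qquad (\kappa_0')^2g_1^3\ne(\kappa_1')^2g_0^3. \tag{2}$$

For $\rho>0$, let $\mathcal K_\rho$ be the set of support functions $h$ with $h+h''>0$ and $\sum_l|\hat h(l)|e^{\rho|l|}<\infty$. This is an open subset of a Banach space. Every analytic oval belongs to some $\mathcal K_\rho$.

**Theorem 4.** *If $\Omega\in\mathcal G$ is isoheat with an analytic oval $\tilde\Omega\in\mathcal O$, then $\Omega$ and $\tilde\Omega$ are congruent. In every $\mathcal K_\rho$, the class $\mathcal O$ is open and dense, and $\mathcal G$ is residual.*

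Sections 2–4 prove Theorems 1–3. Sections 5–7 are independent of them and prove Theorem 4.

## 2. Proof of Theorem 1

We use the classical substitution $v=ru$ for radial functions on $\mathbb R^3$. It turns a constant temperature on a domain of revolution into an affine temperature on its profile. The profile can have symmetries that the domain lacks.

Let $d=n-2$, and let $K\subset\mathbb R^d$ be bounded and open. Fix a unit vector $e$ and $R\ge0$, and put $\ell(x)=R+e\cdot x$. Assume one of the following:

- **(A)** $\ell>0$ on $\overline K$;
- **(B)** $R=0$, and $K$ is invariant under reflection in $e^\perp$.

On $\mathbb R^3\times e^\perp\cong\mathbb R^n$ define
$$\Pi(y,z)=(|y|-R)e+z,\qquad \Omega=\Omega(K,R,e)=\Pi^{-1}(K).$$

**Lemma 5.** *We have $\delta_\Omega=\delta_K\circ\Pi$. If $\varphi$ is bounded on $K$, and even under the reflection in case (B), then for $y\ne0$*
$$e^{t\Delta_\Omega}(\varphi\circ\Pi)=|y|^{-1}\big(e^{t\Delta_K}(\ell\varphi)\big)\circ\Pi. \tag{3}$$

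*Proof.* The map $\Pi$ is 1-Lipschitz onto $\{\ell\ge0\}$. Given a point $X$ and a point $x'$ of this half-space, there is $X'\in\Pi^{-1}(x')$ with $|X-X'|=|\Pi X-x'|$: take the two $y$-components on a common ray. Hence $\delta_\Omega(X)$ is the distance from $\Pi X$ to $\{\ell\ge0\}\setminus K$. Under (A) or (B) this equals $\delta_K(\Pi X)$.

Put $K_+=K\cap\{\ell>0\}$. The map $Jv=(v\circ\Pi)/(\sqrt{4\pi}\,|y|)$ is unitary from $L^2(K_+)$ onto the $O(3)$-invariant part of $L^2(\Omega)$. With $r=\ell$ we have
$$r^2\big(\partial_r(v/r)\big)^2=(\partial_rv)^2-\partial_r(v^2/r).$$
So $J$ preserves the Dirichlet integral on $C_c^\infty(K_+)$.

The image of $C_c^\infty(K_+)$ is dense in the invariant part of $H_0^1(\Omega)$. Indeed, cutting off an invariant test function in $\{|y|<\eta\}$ changes it by $O(\eta^{1/2})$ in $H^1$. Thus $J$ intertwines the Dirichlet Laplacians, which proves (3) with $K_+$ in place of $K$.

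In case (A), $K_+=K$. In case (B), odd extension identifies $\Delta_{K_+}$ with the restriction of $\Delta_K$ to odd functions, and $\ell\varphi$ is odd. ∎

Let $B_d$ be the group of signed permutations of the coordinates.

**Lemma 6.** *Let $K$ be $B_d$-invariant. For fixed $R$, the sets $\Omega(K,R,e)$ satisfying (A) are strongly isoheat. So are the sets $\Omega(K,0,e)$ satisfying (B).*

*Proof.* For affine functions $\ell_1,\ell_2$ put
$$\mathcal B(\ell_1,\ell_2)=\langle e^{t\Delta_K}(\ell_1f_1(\delta_K)),\,\ell_2f_2(\delta_K)\rangle .$$
By Lemma 5, (1) equals $4\pi\mathcal B(\ell,\ell)$ in case (A) and $2\pi\mathcal B(\ell,\ell)$ in case (B).

The form $\mathcal B$ is $B_d$-invariant. Sign changes show that it is diagonal in the basis $1,x_1,\dots,x_d$. Permutations show that the numbers $\mathcal B(x_i,x_i)$ are equal. Therefore
$$\mathcal B(\ell,\ell)=R^2\mathcal B(1,1)+\mathcal B(x_1,x_1),$$
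which does not depend on $e$. ∎

Case (B) applies both to $e=e_1$ and to $e=e_*:=(e_1+e_2)/\sqrt2$. For $K=(-1,1)^2$ these choices give the cylinder and the double cone.

For parts (a) and (b), fix $\varepsilon>0$ and take
$$K=\Big\{|x|^4+\varepsilon\sum_i x_i^4<1\Big\}.$$
The points of $\partial K$ nearest to $0$ are $\pm r_0e_i$, where $r_0=(1+\varepsilon)^{-1/4}$. Hence the symmetry group of $K$ is exactly $B_d$. Also $K\subset(-r_0,r_0)^d$, so $\delta_K$ attains its maximum only at $0$.

**Proof of (a).** Write $X=(y,z)\in\mathbb R^3\times\mathbb R^{n-3}$. The strongly isoheat domains $\Omega(K,0,e_1)$ and $\Omega(K,0,e_*)$ are
$$\Big\{|X|^4+\varepsilon\Big(|y|^4+z_1^4+\sum_{i\ge2}z_i^4\Big)<1\Big\},$$
$$\Big\{|X|^4+\varepsilon\Big(\tfrac12|y|^4+3|y|^2z_1^2+\tfrac12z_1^4+\sum_{i\ge2}z_i^4\Big)<1\Big\}.$$
Each coefficient of $\varepsilon$ has the form $\psi(|y|,z)$, with $\psi$ convex and even in its first variable. It equals $\max_{|\omega|=1}\psi(\omega\cdot y,z)$, so it is convex. The Hessian of $|X|^4$ is positive definite away from $0$. Both boundaries are therefore analytic with positive principal curvatures. They tend smoothly to the unit sphere as $\varepsilon\to0$.

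Both domains are centrally symmetric, so a congruence would fix $0$. The boundary points nearest to $0$ form one 2-sphere and $2(d-1)$ points in the first domain. In the second they form two 2-spheres and $2(d-2)$ points. Hence the domains are not congruent.

**Proof of (b).** For $R=1$, condition (A) holds for every $e\in S^{d-1}$. The domains $\Omega(K,1,e)$ are diffeomorphic to $S^2\times K$, have analytic boundary, and are strongly isoheat.

By Lemma 5, the distance to the boundary is maximal exactly on the sphere $\{|y|=1,\ z=0\}$. A congruence from $\Omega(K,1,e)$ to $\Omega(K,1,e')$ therefore has the form $(y,z)\mapsto(Ay,Bz)$, with $A$ and $B$ linear isometries. The orthogonal map that sends $e$ to $e'$ and equals $B$ on $e^\perp$ preserves $K$. So $e'\in B_d\,e$.

Thus unit vectors with nonnegative, nonincreasing coordinates give pairwise non-congruent domains. These vectors form a spherical simplex of dimension $n-3$.

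Now choose $R$ strictly between $r_0$ and the circumradius of $K$. Let $h_K$ be the support function, so that $h_K(e_1)=r_0$. Move $e$ along a path from $e_1$ towards the first point at which $h_K(e)=R$. Before that point, (A) holds. Where $|y|$ is least, the boundary has a principal curvature of absolute value $1/(R-h_K(e))$, which is unbounded.

**Proof of (c).** Choose $0<r_1<\dots<r_N<1$. Let $K$ be the unit ball with small, equal, disjoint closed balls removed around all the points $\pm r_ke_i$.

Both $\Omega(K,0,e_1)$ and $\Omega(K,0,e_*)$ are obtained from the unit ball of $\mathbb R^n$ by removing disjoint tubular neighbourhoods of points and 2-spheres. They are connected because $n\ge4$. The numbers of removed components are $N(2d-1)$ and $N(2d-2)$. By Alexander duality these are the Betti numbers $b_{n-1}$. ∎

## 3. Proof of Theorem 2

Write $X=(x,z)$, where $x$ is a real $3\times2$ matrix and $z\in\mathbb R^{n-6}$. Put
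$$\varrho=\operatorname{tr}x^Tx,\qquad F=\varrho^2-8\det x^Tx,\qquad \Omega_\pm=\{|X|^4\pm\varepsilon F<1\}.$$
The polynomial $F$ is Cartan's isoparametric quartic on $\mathbb R^6$. For small $\varepsilon>0$, the domains $\Omega_\pm$ are analytic perturbations of the ball with positive principal curvatures.

The group $O(3)\times O(2)$ acts on $x$. Its invariant polynomials form the algebra $\mathcal A=\mathbb R[\varrho,F,z]$, and the orbit space is $\{\varrho\ge0,\ |F|\le\varrho^2\}\times\mathbb R^{n-6}$. Let $T$ be the involution on invariant functions induced by $F\mapsto-F$.

Direct differentiation gives
$$\Delta\varrho=12,\quad \Delta F=0,\quad|\nabla\varrho|^2=4\varrho,\quad\nabla\varrho\cdot\nabla F=8F,\quad|\nabla F|^2=16\varrho^3 .$$
By the chain rule, $T\Delta u=\Delta Tu$ and $T|\nabla u|^2=|\nabla Tu|^2$ for $u\in\mathcal A$.

It follows that $T$ preserves the Gaussian integral $(e^\Delta u)(0)$. Since $T$ also preserves degrees, it preserves integrals over spheres centred at $0$. By polynomial approximation, it preserves the Lebesgue integral of every integrable invariant function.

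The map $T$ exchanges the defining polynomials of $\Omega_+$ and $\Omega_-$. So it carries integrals over $\Omega_+$ to integrals over $\Omega_-$. By the coarea formula it does the same for boundary integrals.

The algebra $\mathcal A$ is dense in the invariant part of $H^1(\Omega_\pm)$. Thus $T$ is a unitary map between the invariant $L^2$ spaces that identifies the forms
$$\int_{\Omega_\pm}|\nabla u|^2-S\int_{\partial\Omega_\pm}u^2\qquad(S\in\mathbb R).$$
It also identifies the subspaces of functions with zero trace. Hence it intertwines the Dirichlet semigroups and all the Robin semigroups.

The function $\delta_{\Omega_\pm}$ is the largest invariant function in $H_0^1(\Omega_\pm)$ with $|\nabla u|\le1$. So $T\delta_{\Omega_+}=\delta_{\Omega_-}$, and all the quantities (1) agree.

A congruence would be linear and would carry $F$ to $-F$. On the unit sphere, $\{F=-1\}$ consists of the points with $z=0$ for which $x$ has orthogonal columns of equal length. This set is homeomorphic to $SO(3)$ and has finite fundamental group. The set $\{F=1\}$ consists of the points with $z=0$ for which $x$ has rank one. It is $(S^2\times S^1)/\pm$ and has infinite fundamental group. So no congruence exists. ∎

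## 4. Proof of Theorem 3

Write points of $\mathbb R^d$ as $x=(\zeta,z')\in\mathbb C\times\mathbb R^{n-4}$, with $\zeta=s+ir$. Revolve the profile $K=\{|x|^6+\varepsilon\operatorname{Re}\zeta^5<1\}$ as in case (B), with $\ell=r$. The result is
$$\Omega=\{X=(y,s,z'):\ |X|^6+\varepsilon(s^5-10s^3|y|^2+5s|y|^4)<1\}.$$
Its radial function in a given direction is the unique positive root $\varrho$ of $\varrho^6+\varepsilon c\varrho^5=1$. Here $c\in[-1,1]$ is the value of the quintic on the unit vector. For small $\varepsilon>0$, $\Omega$ is therefore a strictly convex analytic perturbation of the ball.

Let $u=e^{t\Delta_\Omega}1$ and $V=e^{t\Delta_K}\zeta$. By (3),
$$u(y,s,z')=|y|^{-1}\operatorname{Im}V(s+i|y|,z'),\qquad\text{so}\qquad \partial_su(0)=\partial_s\partial_r\operatorname{Im}V(0).$$

With $\omega=e^{2\pi i/5}$, the symmetry of $K$ gives $V(\omega\zeta,z')=\omega V(\zeta,z')$. This rotation multiplies $\zeta^2,|\zeta|^2,\bar\zeta^2$ by $\omega^2,1,\omega^{-2}$, none of which equals $\omega$. So $V(\zeta,0)$ has no quadratic Taylor term, and $\partial_su(0)=0$. The derivatives in $y$ and $z'$ vanish at $0$ by symmetry.

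By Brascamp and Lieb [11], $u(\cdot,t)$ is log-concave on a convex domain. Hence $0$ is a maximum point for every $t$. It is the only one: a segment of maxima would, by analyticity, make $u$ constant along a whole chord, contrary to the boundary condition.

Every isometry of $\Omega$ therefore fixes $0$ and preserves the set of boundary points nearest to $0$. These lie in the directions with $c=1$, that is, $z'=0$ and $(s+i|y|)^5=1$. They form two 2-spheres and one isolated point, which lies on the positive $s$-axis. So every isometry fixes the $s$-axis pointwise. ∎

## 5. Singularities of the wave content

From now on $\Omega$ is an oval, with support function $h$, arclength parametrisation $\gamma$ and inward normal $\nu$. By uniqueness of the Laplace transform, $Q_\Omega$ determines the *wave content*
$$W(t)=\sum_j\cos(t\sqrt{\lambda_j})\Big(\int_\Omega\phi_j\Big)^2 .$$

We will read the Taylor series of the boundary from the singularities of $W$. The idea of using iterates of a bouncing-ball orbit comes from work of Colin de Verdière and of Zelditch [6]. The new feature is that normal trajectories have endpoints. With an even number of segments, the two choices of starting point carry different weights. This separates the two ends of the chord and removes the need for symmetry.

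**Lemma 7.** *Every normal trajectory has length at least $w$. If $\Omega\in\mathcal O$, then $q<1$.*

*Proof.* Let the vertices be $P_0,\dots,P_m$ and the unit velocities $v_1,\dots,v_m$. Put $v_0=v_{m+1}=0$. Then $\eta_p=v_p-v_{p+1}$ is a positive multiple of the outward normal at $P_p$. Extend $h$ homogeneously to $\mathbb R^2$. By subadditivity, the length is
$$\sum_pP_p\cdot\eta_p=\sum_ph(\eta_p)\ge h(-v_1)+h(v_1)\ge w.$$

The second derivative of the width at its minimum is
$$\kappa_0^{-1}+\kappa_1^{-1}-w=\frac{1-q}{w\kappa_0\kappa_1}.$$
So $q\le1$, and (O2) excludes $q=1$. ∎

Put $L_m(s_0,\dots,s_m)=\sum_{p<m}|\gamma(s_{p+1})-\gamma(s_p)|$, on the set where consecutive points are distinct. Its critical points are the normal trajectories with $m$ segments. A *symbol* will mean a smooth function with an asymptotic expansion in $1,k^{-1},k^{-2},\dots$ that may be differentiated term by term.

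**Proposition 8.** *There are $N>5$ and symbols $\alpha_m\sim\sum_l k^{-l}\alpha_{m,l}$, supported away from the sets $s_p=s_{p+1}$, such that on $(0,6w)$, modulo smooth functions,*
$$W'(t)\equiv\operatorname{Re}\sum_{m=1}^N\int_1^\infty\!\!\int_{(\partial\Omega)^{m+1}}e^{ik(L_m(s)-t)}k^{m/2-1}\alpha_m(s,k)\,ds\,dk. \tag{4}$$
*Near a trajectory with $m\le5$ segments along a chord normal at both ends, the following hold.*

*(i) $\alpha_{m,l}$ is a universal smooth function of the derivatives of $\gamma$ of order at most $l+1$ at $s_0,\dots,s_m$.*

*(ii) With a universal constant $C_m\neq0$,*
$$\alpha_{m,0}=C_m(1+\cos\theta_m)\prod_{p<m}\frac{\cos\theta_p}{|\gamma(s_{p+1})-\gamma(s_p)|^{1/2}}.$$
*Here $\theta_p$ is the acute angle between the normal at $\gamma(s_p)$ and the outgoing segment, or the incoming segment when $p=m$.*

*Proof.* By Halpern's theorem [12], a billiard trajectory in an oval has finitely many reflections in finite time. By compactness there is $N>5$ such that the first $N$ segments of every trajectory leaving the boundary normally have total length greater than $6w$. There is also $\epsilon>0$ such that the directions $\omega$ of the first $N+1$ segments satisfy $\omega\cdot\nu>3\epsilon$ at their starting points.

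*A Poisson operator.* Define
$$P\varphi(x)=\frac k{2\pi}\int_{\partial\Omega}\int_{S^1}e^{ik(x-\gamma(s'))\cdot\omega}\,b(s',\omega,k)\,\varphi(s')\,d\omega\,ds',$$
where $b\sim\sum k^{-l}b_l$ is supported in $\{\omega\cdot\nu(s')\ge\epsilon\}$. Then $(\Delta+k^2)P\varphi=0$.

For $x=\gamma(s)$ with $s$ near $s'$, substitute $\xi=\omega\cdot(\gamma(s)-\gamma(s'))/(s-s')$. This part of the boundary kernel becomes a pseudodifferential operator $A$ with small parameter $1/k$ and amplitude $\tilde b=b\,|\partial\omega/\partial\xi|$. Its right symbol is
$$\sum_{l\ge0}\frac{(i/k)^l}{l!}\,\partial_\xi^l\partial_s^l\tilde b\,\Big|_{s=s'} . \tag{5}$$
Setting (5) equal to $1$ gives $b_0=\omega\cdot\nu$ and determines each $b_l$ recursively on $\{\omega\cdot\nu>0\}$. The recursion shows that $b_l$ depends only on $\omega$ and $\gamma'(s'),\dots,\gamma^{(l+1)}(s')$. We multiply by a cutoff equal to $1$ for $\omega\cdot\nu\ge2\epsilon$ and sum asymptotically.

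Away from $s=s'$, apply stationary phase in $\omega$. By convexity, the only possible stationary point in the support is the direction from $\gamma(s')$ to $\gamma(s)$. We obtain
$$P\varphi|_{\partial\Omega}=(A+F)\varphi,$$
up to a kernel that is $O(k^{-\infty})$. The kernel of $F$ is $k^{1/2}e^{ik|\gamma(s)-\gamma(s')|}$ times a symbol supported off the diagonal. The leading term of that symbol is $(2\pi i)^{-1/2}|\gamma(s)-\gamma(s')|^{-1/2}b_0$.

Similarly $\partial_\nu P=ik(A'+F')$, where $A'$ and $F'$ are formed with the extra factor $\omega\cdot\nu(s)$.

*Reflections.* Put $\varphi_m=(-F)^m1$ and $U=P(\varphi_0+\dots+\varphi_{N-1})$. By non-stationary phase, the semiclassical wave front set of $\varphi_m$ lies in the set of $m$-th reflections of normal rays. The full symbol of $A$ is $1$ near that set, so $A\varphi_m=\varphi_m+O(k^{-\infty})$. The boundary values telescope:
$$U|_{\partial\Omega}=1-\varphi_N+O(k^{-\infty}).$$

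The distribution $v=\pi^{-1}\operatorname{Re}\int_1^\infty e^{-ikt}U\,dk$ solves the wave equation. By the choice of $N$, its boundary value for $t<6w$ is the Dirac mass at $t=0$ plus a smooth function.

Moreover $v$ is smooth on $\overline\Omega$ for $t<0$. Its phases are $k\big((x-\gamma(s_m))\cdot\omega+L_m-t\big)$, with $L_0=0$. By convexity, stationarity in $\omega$ and $k$ forces $t=|x-\gamma(s_m)|+L_m\ge0$.

The exact solution that vanishes for $t<0$ and has the Dirac mass as boundary value is
$$V=\partial_t\big[\mathbf 1_{t>0}\big(1-\cos(t\sqrt{-\Delta_\Omega})1\big)\big].$$
By uniqueness and regularity for the mixed problem with smooth data, $V-v$ is smooth on $\overline\Omega$ for $t<6w$. For $t>0$ we have $\int_\Omega V=-W'$.

*The amplitudes.* By Green's formula,
$$\int_\Omega U=k^{-2}\int_{\partial\Omega}\partial_\nu U=\frac ik\sum_{m<N}\int_{\partial\Omega}(A'+F')\varphi_m+O(k^{-\infty}).$$
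Up to $O(k^{-\infty})$, the integral of $A'\varphi_m$ is the integral of $\varphi_m$ against the right symbol of $A'$ at $\xi=0$. The leading term of that symbol is $1$.

The term $A'\varphi_0$ does not oscillate, so it contributes a smooth function for $t>0$. Grouping $A'\varphi_m$ with $F'\varphi_{m-1}$ gives (4) and (ii). Statement (i) follows from (5), since the stationary phase expansions of $F$ and $F'$ differentiate only in $\omega$. ∎

## 6. Recovering the boundary

Let $\Omega\in\mathcal O$, and take $w$ as the unit of length. Near the ends of the chord, write the boundary as $y=f_0(x)$ and $y=1-f_1(x)$, where
$$f_\sigma(x)=\tfrac12\kappa_\sigma x^2+\sum_{r\ge3}a_{\sigma,r}x^r,\qquad\sigma\in\mathbb Z/2 .$$
For the trajectory with $m$ segments starting at end $\sigma$,
$$L_m=\sum_{p<m}\sqrt{\big(1-f_{\sigma+p}(x_p)-f_{\sigma+p+1}(x_{p+1})\big)^2+(x_p-x_{p+1})^2}.$$
Put $c_0=c_m=1$, and $c_p=2$ otherwise. Then
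$$L_m=m+\tfrac12\langle H_{m,\sigma}x,x\rangle-\sum_pc_pa_{\sigma+p,3}x_p^3+O(|x|^4),$$
where $H_{m,\sigma}$ is tridiagonal, with diagonal entries $c_pg_{\sigma+p}$ and adjacent entries $-1$.

By (O2), $q\ne0$. Choose complex numbers $g,d_0,d_1$ with $g^2=q$, $d_\sigma^2=g_\sigma/g$ and $d_0d_1=1$. Then
$$H_{m,\sigma}=\Lambda H_m\Lambda,\qquad\Lambda=\operatorname{diag}(d_{\sigma+p}), \tag{6}$$
where $H_m$ has diagonal entries $c_pg$ and adjacent entries $-1$. For $g=\cos\theta$, the three-term recurrence gives $\det H_m=-\sin\theta\sin m\theta$. So (O2) makes these Hessians invertible for $m\le5$.

By (O1), only the two critical points just described contribute to (4) near $t=m$, for $m\le5$. Stationary phase gives, near $t=m$,
$$W'(t)\equiv\operatorname{Re}\Big(C_m'\int_1^\infty e^{ik(m-t)}k^{-3/2}I_m(k)\,dk\Big),\qquad I_m\sim\sum_jI_{m,j}(i/k)^j .$$
Here $C_m'\ne0$ is universal, and
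$$I_{m,0}=z_{m,0}+z_{m,1},\qquad z_{m,\sigma}=e^{i\pi\operatorname{sgn}H_{m,\sigma}/4}\,|\det H_{m,\sigma}|^{-1/2}.$$
Localising $W'$ near $t=m$ and taking its Fourier transform as $k\to+\infty$ recovers every $I_{m,j}$.

For odd $m$, the two Hessians differ by reversing the coordinates. For even $m$, (6) shows that their determinants have ratio $g_0/g_1$. Since $z_{m,\sigma}^2=i^{m+1}/\det H_{m,\sigma}$, we obtain
$$z_{m,0}=z_{m,1}\ \ (m\text{ odd}),\qquad z_{m,0}\neq z_{m,1}\ \ (m\text{ even},\ g_0\ne g_1). \tag{7}$$

### 6.1 The width and the curvatures

Since $\det H_{1,\sigma}=q-1<0$, we have $I_{1,0}=2(1-q)^{-1/2}\neq0$. Together with Lemma 7, this shows that $w$ is the first positive singular time of $W$. So $Q_\Omega$ determines $w$, and then $q$.

The matrix $H_{2,\sigma}$ has determinant $2g_\sigma(q-1)$ and signature $\operatorname{sign}g_\sigma$. Thus $I_{2,0}$ determines
$$\sum_\sigma e^{i\pi\operatorname{sign}(g_\sigma)/4}|g_\sigma|^{-1/2}.$$
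If $q<0$, the two summands lie on known orthogonal rays, so both are determined. If $q>0$, we know their common argument, and the sum and product of their moduli. In either case $\{g_0,g_1\}$ is determined.

Now let $\Omega$ and $\tilde\Omega$ be as in Theorem 4. After a common scaling and a congruence, they have the same chord and the same $g_0,g_1$. Write $\delta$ for the difference between a quantity for $\tilde\Omega$ and the same quantity for $\Omega$.

We prove by induction on $j\ge1$ that $\delta a_{\sigma,2j+1}=\delta a_{\sigma,2j+2}=0$, allowing one reflection of $\tilde\Omega$ at the step $j=1$. So assume that the Taylor coefficients agree through order $2j$.

### 6.2 The equations at order $j$

Give $x_p$ weight 1 and $k^{-1}$ weight 2. Stationary phase computes $I_{m,j}$ from the terms of weight $2j$ in
$$\alpha\cdot\exp\Big(ik\big(L_m-m-\tfrac12\langle H_{m,\sigma}x,x\rangle\big)\Big).$$
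Here $\alpha\sim\sum k^{-l}\alpha_l$ is the amplitude in graph coordinates, including the Jacobian, normalised by $\alpha_0(0)=1$. A monomial of degree $2r$ is replaced by $(i/k)^r$ times its Wick moment $\langle\cdot\rangle$ for the covariance $H_{m,\sigma}^{-1}$.

The two amplitudes differ only in weights greater than $2j$. For $l\geq1$, Proposition 8(i) gives $\delta\alpha_l=O(|x|^{\max(2j-l,0)})$, so $k^{-l}\delta\alpha_l$ has weight at least $2j+l$. By Proposition 8(ii), $\alpha_0=1+O(|x|^2)$. The derivatives of $\alpha_0$ with respect to the slopes $f'_{\sigma+p}(x_p)$ are $O(|x|)$, so $\delta\alpha_0=O(|x|^{2j+1})$.

For the phase we have
$$\delta L_m=-\sum_pc_p\big(\delta a_{\sigma+p,2j+1}x_p^{2j+1}+\delta a_{\sigma+p,2j+2}x_p^{2j+2}\big)+O(|x|^{2j+3}).$$
The first sum has weight $2j-1$ after multiplication by $k$. The only factor of weight 1 available to multiply it is the cubic part of the phase. For $j\ge2$, the square of $k\,\delta L_m$ has weight greater than $2j$. Hence
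$$\delta I_{m,j}=\sum_\sigma z_{m,\sigma}\Big[\sum_pc_p\,\delta a_{\sigma+p,2j+2}\langle x_p^{2j+2}\rangle+\sum_{p,l}c_pc_l\,\delta a_{\sigma+p,2j+1}\,a_{\sigma+l,3}\langle x_p^{2j+1}x_l^3\rangle\Big].$$
For $j=1$ the same formula holds with $\tfrac12\delta(a_{\sigma+p,3}a_{\sigma+l,3})$ as the product of Taylor coefficients in the double sum.

We use (6) to pass to $G=H_m^{-1}$. Put
$$\beta_\sigma=d_\sigma^{-3}a_{\sigma,3},\qquad u_\sigma=d_\sigma^{-2j-2}\delta a_{\sigma,2j+2},\qquad v_\sigma=d_\sigma^{-2j-1}\delta a_{\sigma,2j+1}.$$
Let $\mu_{\sigma\tau}=v_\sigma\beta_\tau$ for $j\ge2$, and $\mu_{\sigma\tau}=\tfrac12\delta(\beta_\sigma\beta_\tau)$ for $j=1$. The last condition in (2) says that $\beta_0^2\ne\beta_1^2$.

Count Wick pairings and divide by $(2j+1)!!$. The equations $\delta I_{m,j}=0$ become
$$z_{m,0}X_{m,0}+z_{m,1}X_{m,1}=0\qquad(1\le m\le5), \tag{8}$$
where
$$X_{m,\sigma}=\sum_pc_pG_{pp}^{j+1}u_{\sigma+p}+\sum_{p,l}Y_{pl}\,\mu_{\sigma+p,\sigma+l},$$
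$$Y_{pl}=c_pc_l\big(3G_{pp}^jG_{pl}G_{ll}+2jG_{pp}^{j-1}G_{pl}^3\big).$$

With congruences taken modulo 2, define
$$E_m=\sum_pc_pG_{pp}^{j+1},\qquad S_m=\sum_{p\equiv l}Y_{pl},\qquad D_m=\sum_{p\not\equiv l}Y_{pl}.$$
Define $E_m^-$ and $S_m^-$ by inserting the factor $(-1)^p$ in the first two sums.

**Lemma 9.** *If $g$ is transcendental, then:*

*(a) for every $j\ge1$, the vectors $(E_m,S_m,D_m)$, $m=1,3,5$, are linearly independent;*

*(b) for every $j\ge1$, $E_2^-\ne0$;*

*(c) for $j=1$, the vectors $(E_m^-,S_m^-)$, $m=2,4$, are linearly independent.*

*Proof.* The relevant determinants belong to $\mathbb Q(g)$. It suffices to show that they are not identically zero, which we do near $g=\frac12$.

At $g=\frac12$, the matrix $H_m$ is invertible for $m=1,2,4,5$. The first rows of $3G$ are listed below. The others follow from $G_{m-p,m-l}=G_{pl}$.

| $m$ | first rows of $3G$ |
|---|---|
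| 1 | $(-2,-4)$ |
| 2 | $(2,-2,-4)$, $(-2,-1,-2)$ |
| 4 | $(-2,-4,-2,2,4)$, $(-4,-2,-1,1,2)$, $(-2,-1,1,-1,-2)$ |
| 5 | $(2,-2,-4,-2,2,4)$, $(-2,-1,-2,-1,1,2)$, $(-4,-2,2,1,-1,-2)$ |

We compute with $3G$ in place of $G$. This only rescales the columns of the determinants.

We find $E_2^-=2^{j+2}+2(-1)^j$, which proves (b). For $j=1$ we find $(E_2^-,S_2^-)=(6,-252)$ and $(E_4^-,S_4^-)=(-6,468)$, which proves (c).

For (a), the kernel of $H_3$ at $g=\frac12$ is spanned by $\psi=(1,\frac12,-\frac12,-1)$, and $\sum c_p\psi_p^2=3$. So for $m=3$ we have $3G=\psi\psi^T/(g-\frac12)+O(1)$. It follows that
$$(g-\tfrac12)^{j+2}(E_3,S_3,D_3)\longrightarrow\tfrac32(2j+3)(1-4^{-j})\,(0,1,-1).$$
It therefore suffices to show that $(S_m+D_m)/E_m$ takes different values for $m=1$ and $m=5$ at $g=\frac12$.

For $m=1$,
$$E_1=2(-2)^{j+1},\qquad S_1+D_1=2(-2)^j(36+72j).$$
For $m=5$ and $p=0,1,2$, the sums $\sum_lc_lG_{pl}G_{ll}$ are $-12,-12,6$. The sums $\sum_lc_lG_{pl}^3$ are $-72,-18,-72$. Thus
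$$E_5=12\cdot2^j-4(-1)^j,\qquad S_5+D_5=-432j\,2^j+144(j-1)(-1)^j .$$
With $\lambda=(-\frac12)^j$, the two ratios are $-36j-18$ and $-36j-36\lambda/(3-\lambda)$. They agree only if $\lambda=1$, which never happens for $j\ge1$. ∎

### 6.3 The induction step

For every $m$,
$$X_{m,0}+X_{m,1}=E_m(u_0+u_1)+S_m(\mu_{00}+\mu_{11})+D_m(\mu_{01}+\mu_{10}).$$
By (7) and (8), this vanishes for $m=1,3,5$. Lemma 9(a) gives
$$u_0+u_1=\mu_{00}+\mu_{11}=\mu_{01}+\mu_{10}=0. \tag{9}$$
Hence $X_{m,1}=-X_{m,0}$ for even $m$ as well. Since $z_{m,0}\ne z_{m,1}$ for even $m$, equation (8) gives $X_{2,0}=X_{4,0}=0$.

*The case $j=1$.* Here $\mu$ is symmetric, so $\mu_{01}=\mu_{10}=0$. Thus $X_{m,0}=E_m^-u_0+S_m^-\mu_{00}$. By Lemma 9(c) and (9), $u=0$ and $\mu=0$.

The equation $\mu=0$ means that $(\tilde\beta_0,\tilde\beta_1)=\pm(\beta_0,\beta_1)$. If the sign is negative, reflect $\tilde\Omega$ by $x\mapsto-x$. The Taylor coefficients now agree through order 4.

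*The case $j\ge2$.* By (9),
$$v_0\beta_0+v_1\beta_1=v_0\beta_1+v_1\beta_0=0 .$$
Since $\beta_0^2\ne\beta_1^2$, we get $v=0$. Then $X_{2,0}=E_2^-u_0$, so $u=0$ by Lemma 9(b) and (9).

This completes the induction. The two analytic boundaries have the same Taylor series at a common point, so they coincide. This proves the first assertion of Theorem 4.

## 7. Genericity

Let $\mathcal U\subset\mathcal K_\rho$ be the set of $h$ whose width $h(\theta)+h(\theta+\pi)$ has a unique minimum $\theta_*$ modulo $\pi$, and for which this minimum is nondegenerate. This set is open. It is dense, as one sees by adding $\tau\sin^2(\theta-\theta_*)$, with small $\tau>0$, at any minimum point $\theta_*$.

On $\mathcal U$ the quantities $w,\kappa_\sigma,\kappa_\sigma'$ vary continuously. Add a small trigonometric polynomial that vanishes, with its first derivative, at $\theta_*$ and $\theta_*+\pi$. This keeps the chord fixed. Its second and third derivatives at these points are arbitrary, so it can produce any small change in $(\kappa_0,\kappa_1,\kappa_0',\kappa_1')$.

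Hence each of the following conditions defines an open dense subset of $\mathcal U$: condition (O2), each of the two inequalities in (2), and the condition that $q$ is not a root of a given nonzero rational polynomial. There are countably many of them. It remains to show that $\mathcal O$ is dense and open.

*Density.* Let $h\in\mathcal U$ satisfy (O2), and put $h_\tau=h+\tau\sin^2(\theta-\theta_*)$ for small $\tau>0$. The chord and $w$ do not change, and (O2) persists.

Parametrise the boundaries by the normal angle, so that $L_m$ is a function of $(\vartheta_0,\dots,\vartheta_m,\tau)$. At a normal trajectory, with $\eta_p$ as in Lemma 7,
$$\partial_\tau L_m=\sum_p|\eta_p|\sin^2(\vartheta_p-\theta_*).$$
This is positive unless the trajectory runs along the chord.

For $m\geq1$ and $1\le r\le5$, the set $\{L_m=rw,\ \partial_\tau L_m>0\}$ is a smooth hypersurface. A trajectory violating (O1) is a critical point of the function $\tau$ on one of these countably many hypersurfaces. By Sard's theorem, $h_\tau\in\mathcal O$ for almost every small $\tau>0$.

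*Openness.* Suppose that $h_i\to h\in\mathcal O$ and $h_i\notin\mathcal O$. By (O1) and Lemma 7, $h\in\mathcal U$. So for large $i$, $h_i$ lies in $\mathcal U$ and satisfies (O2). It must therefore have a normal trajectory of length $rw(h_i)$, with $1\le r\le5$, that does not run along its minimal chord.

The number $N$ in the proof of Proposition 8 works in a neighbourhood of $h$, so these trajectories have boundedly many segments. A subsequence converges to a normal trajectory of $h$ of length $rw(h)$. By (O1), the limit runs along the chord and has $r$ segments.

By (O2), the limit is a nondegenerate critical point of $L_r$. For large $i$ there is therefore only one critical point near it, namely the trajectory along the minimal chord of $h_i$. This contradiction completes the proof of Theorem 4. ∎

## 8. What remains open

We do not know whether non-congruent isoheat bounded domains exist in dimensions 2 and 3, or whether the Chamberland–Siegel conjecture holds there. We also do not know whether the hypothesis $\tilde\Omega\in\mathcal O$ can be removed from Theorem 4.
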